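# Factorized Matrix Completion Has No Spurious Local Minima at Sample Sizes Linear in the Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nuclear-norm minimization completes an $n\times n$ matrix of rank $r$, coherence $\mu$ and condition number $\kappa$ from $O(\mu rn\log n)$ random entries. For the thin factorized costs minimized in practice, spurious local minima have been excluded only when the number of entries is at least of order $\mu^2r^2\kappa^2n$. This paper makes the dependence on $r$ linear. A least-norm dual certificate for the convex program is shown to control every second-order critical point of ridge-regularized factorization, once the factors are moderately wide. For small regularization, all such points are global minimizers at the optimal sample size $O(\mu rn\log n)$, for any $\kappa$ and with no incoherence penalty. For factors of width exactly $r$ and the standard row penalty, $O(\mu r\kappa^{3/2}n\log^3n)$ entries suffice. An example shows that the extra width and the row penalty cannot both be dropped.

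## I. Introduction

Let $X_0\in\mathbb R^{n\times n}$ have rank $r$, singular value decomposition $U\Sigma V'$, and condition number $\kappa:=\sigma_1/\sigma_r$. Suppose that all rows of $U$ and $V$ have squared norm at most $\nu:=\mu r/n$. Each entry belongs to a set $\Omega$ independently with probability $p$, and the task is to recover $X_0$ from its observed part $\mathcal P_\Omega(X_0)$. The convex program

$$\text{(P1)}\qquad \min_X\ \|X\|_*\quad\text{s. to}\quad \mathcal P_\Omega(X)=\mathcal P_\Omega(X_0)$$

is by now well understood [2]–[4]. Hariri [5] and Yan et al. [6] recently showed that it succeeds when $p\ge C\nu\log n$, which matches the lower bound of [3].

Large instances are instead solved by local search over factors $L,R\in\mathbb R^{n\times k}$. Two standard formulations are [7], [9]

$$\text{(P2)}\qquad\min_{L,R}\ \tfrac12\|\mathcal P_\Omega(LR'-X_0)\|_F^2+\tfrac\lambda2\big(\|L\|_F^2+\|R\|_F^2\big)$$

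$$\text{(P3)}\qquad\min_{L,R}\ \tfrac1{2p}\|\mathcal P_\Omega(LR'-X_0)\|_F^2+\tfrac18\|L'L-R'R\|_F^2+\gamma\sum_{i=1}^{2n}(\|W_i\|-a)_+^4$$

where $W_i$ runs over the rows of $L$ and $R$. Ge, Lee and Ma [8] proved that the positive semidefinite (PSD) version of (P3) has no spurious local minima, given enough samples. Their bound was extended and improved in [9], [10], but it remains quadratic in $r$ and $\kappa$; see also [11].

To the best of the author's knowledge, it has been open whether a thin factorization has a benign landscape with as few samples as (P1) needs. General Burer–Monteiro theory [13] requires width of order $\sqrt{|\Omega|}\ge\sqrt n$. The recent near-optimal guarantees in [12] concern particular iterations rather than all critical points.

This paper answers the question affirmatively. The table lists the guarantees up to constants.

| Source | Cost | Width $k$ | Expected number of samples |
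|---|---|---|---|
| [9] | (P3) | $r$ | $\mu^4r^6\kappa^6n\log n$ |
| [10] | (P3), PSD | $r$ | $\mu^2r^2\kappa^2n+\mu r\kappa n\log n$ |
| Theorem 2 i) | (P2) | $\mu r^2\log n$ | $\mu rn\log n$ |
| Theorem 2 ii) | (P2) | $\mu r\log^4n$ | $\mu rn\log^4n$ |
| Theorem 3 | (P3) | $r$ | $\mu r\kappa^{3/2}n\log^3n$ |

The starting point is the method that Mardani, Mateos and Giannakis [1] applied to convex recovery of low-rank plus compressed sparse matrices; for completion, the corresponding certificate goes back to [2]. One solves the equality conditions on a dual certificate in the least-norm (LN) sense, and controls the rest through transversality and restricted isometry. Here the LN certificate is used to certify a *nonconvex* landscape.

Section II introduces the relevant measures, and Section III states the results. Section IV proves a deterministic guarantee, whose conditions are verified for random sampling in Section V. Section VI treats (P3), and Section VII discusses limitations.

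### A. Notational conventions

A prime denotes transposition, and $M_i$ is the $i$-th row of $M$ written as a column. The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. The letter $C$ denotes a sufficiently large absolute constant that may change between occurrences, and $n\ge3$. With semicolons denoting vertical stacking, set

$$W:=[L;R],\qquad Z:=[U\Sigma^{1/2};V\Sigma^{1/2}],\qquad J:=\mathrm{diag}(I_n,-I_n).$$

A *second-order critical point* (SOCP) has zero gradient and PSD Hessian. Every local minimizer is an SOCP.

## II. Local Identifiability

Let $\Phi:=\{UA'+BV':A,B\in\mathbb R^{n\times r}\}$, so that $\mathcal P_{\Phi^\perp}(H)=(I-UU')H(I-VV')$. Define

$$c:=\min_{T\in\Phi\setminus\{0\}}\|\mathcal P_\Omega(T)\|_F^2/\|T\|_F^2\in[0,1].$$

Then $c>0$ exactly when no nonzero element of $\Phi$ vanishes on $\Omega$. In that case, for every $O\in\mathbb R^{r\times r}$ the equations $\mathcal P_\Omega(\Gamma)=\Gamma$ and $\mathcal P_\Phi(\Gamma)=UOV'$ have the LN solution

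$$\Gamma_O=\mathcal P_\Omega(T_O),\qquad T_O:=(\mathcal P_\Phi\mathcal P_\Omega\mathcal P_\Phi)^{-1}(UOV')\in\Phi.\tag{1}$$

The candidate dual certificate is $\Gamma:=\Gamma_I$.

### A. Incoherence measures

Two more parameters of $\Omega$ are needed. The first is $d$, the largest number of observed entries in a row or column. The second is

$$\beta:=\max_{H\ne0,\ \mathcal P_\Omega(H)=0}\ \frac{\|U'HV\|_*}{\|\mathcal P_{\Phi^\perp}(H)\|_*}\tag{2}$$

with $\beta:=0$ if all entries are observed. It is finite when $c>0$. A small $\beta$ means that an unobserved perturbation cannot change the core $\Sigma$ much without having a substantial component outside $\Phi$.

## III. Recovery via Nonconvex Optimization

### A. Main result

**Theorem 1.** *Suppose that $c>0$ and*

*I) $\|\mathcal P_{\Phi^\perp}(\Gamma)\|\le1/2$; and*

*II) $k\ge(16\beta+27)d$.*

*Then for every $\lambda>0$, every SOCP of (P2) satisfies*

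$$\|LR'-X_0\|_F\le5\lambda n/\sqrt c.\tag{3}$$

*If also $\lambda<c\sigma_r/(120n^2)$, every SOCP is a global minimizer of (P2), and $LR'$ has rank $r$.*

Neither condition involves $\Sigma$. By (3), the products $LR'$ at all SOCPs converge uniformly to $X_0$ as $\lambda\to0$.

### B. Induced recovery results for random sampling

**Theorem 2.** *In each of the following cases, with probability $1-O(n^{-10})$ one has $d\le2np$, and the conclusions of Theorem 1 hold with $c$ replaced by $p/2$:*

*i) $p\ge C\nu\log n$, for all $k\ge43rd$;*

*ii) $p\ge C\nu\log^4n$, for all $k\ge43d$.*

**Remark 1 (Surplus samples).** If $p$ exceeds the required rate, one can thin $\Omega$ at random down to that rate. This gives the widths listed in Section I.

The isometry estimate behind case ii) also handles factors of minimal width.

**Theorem 3.** *Set $k=r$, $a=\sqrt{\nu\sigma_1}$ and $\gamma=10^{-5}/(\nu\kappa)$. If $p\ge C\nu\kappa^{3/2}\log^3n$, then with probability $1-O(n^{-10})$ every SOCP of (P3) is a global minimizer and satisfies $LR'=X_0$.*

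Without extra width or a row penalty, the conclusion fails even when half of the entries are observed.

**Proposition 1.** *Let $X_0$ be the all-ones matrix, $k=r=1$, and $C\log(n)/n\le p\le1/2$. With probability $1-O(n^{-10})$, (P2) has a nonglobal local minimizer for every $0<\lambda\le n^{-4}/200$.*

*Proof:* Let $\mathcal J$ be the set of columns observed in row 1. By a union bound, the following hold with the stated probability: $\mathcal J$ is nonempty, every column is observed outside row 1, and every other row is observed outside $\mathcal J$. Let $m\ge1$ count the observed $(i,j)$ with $i\ne1$ and $j\in\mathcal J$. Let $f$ be twice the cost in (P2).

Consider the closed orthant where $L_1\le0$, $R_j\le0$ for $j\in\mathcal J$, and all other coordinates are nonnegative. There the $m$ entries above are fitted by nonpositive numbers, so $f\ge m$. On the boundary, a further observed entry is fitted by zero, so $f\ge m+1$.

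Take $t=8n^2$, $L_1=-t$, $R_j=-1/t$ for $j\in\mathcal J$, and all other coordinates equal to one. Then
$$f\le m(1+1/t)^2+\lambda(t^2+2n)<m+1.$$
Since $f$ is coercive, its minimum over the orthant is attained at an interior point. This local minimizer is not global, because all-ones factors give $f=2\lambda n<1$. ∎

## IV. Proof of the Main Result

Fix an SOCP of (P2), and define

$$X:=LR',\quad H:=X-X_0,\quad Y:=-\lambda^{-1}\mathcal P_\Omega(H),\quad S:=\begin{bmatrix}I&-Y\\-Y'&I\end{bmatrix}.$$

The gradient vanishes exactly when

$$YR=L,\qquad Y'L=R.\tag{4}$$

Hence $SW=0$, $L'L=R'R$, and $\langle Y,X\rangle=\frac12\|W\|_F^2$. A stationary point with $\|Y\|\le1$ is known to be globally optimal; see, e.g., [14]. The proof first shows that this bound nearly holds, and then uses $\Gamma$ to make it exact.

### A. Approximate optimality conditions

**Lemma 1.** *If $k>3d$, then $\|Y\|\le1+\eta$, where $\eta:=2d/(k-3d)$.*

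*Proof:* For all directions $\dot L,\dot R$, the Hessian condition reads

$$2\lambda\langle Y,\dot L\dot R'\rangle\le\|\mathcal P_\Omega(\dot LR'+L\dot R')\|_F^2+\lambda(\|\dot L\|_F^2+\|\dot R\|_F^2).\tag{5}$$

Let $Q_i$ be an orthogonal projector of rank $d$ in $\mathbb R^k$ whose range contains $\{R_j:(i,j)\in\Omega\}$. Define $\bar Q_j$ likewise from $\{L_i:(i,j)\in\Omega\}$. Take unit vectors $x,y$ with $x'Yy=\|Y\|$. For $z\in\mathbb R^k$, put
$$\dot L_i=x_i(I-Q_i)z,\qquad\dot R_j=y_j(I-\bar Q_j)z.$$
The first term on the right of (5) then vanishes. Summing over an orthonormal basis of vectors $z$ gives

$$(k-2d)\|Y\|+\sum_{i,j}Y_{ij}\langle x_iQ_i,y_j\bar Q_j\rangle\le k-d.$$

Since $\sum_i\|x_iQ_i\|_F^2=\sum_j\|y_j\bar Q_j\|_F^2=d$, the sum has magnitude at most $d\|Y\|$. Thus $(k-3d)\|Y\|\le k-d$. ∎

Averaging over projected directions is an idea from the analysis of diagonally constrained semidefinite programs [15], [16]. Convex certificates were also used for overparametrized landscapes in [16], [17]. The point of Lemma 1 is that the cost of the projections depends only on $d$.

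Condition II) gives $\eta(2\beta+3)\le1/4$, and in particular $\eta\le1/12$. Put $A:=U'L$, $B:=V'R$, $L_\perp:=L-UA$ and $R_\perp:=R-VB$. Define

$$g:=\tfrac12\|W\|_F^2-\langle UV',X\rangle=\tfrac12\big(\|L_\perp\|_F^2+\|R_\perp\|_F^2+\|A-B\|_F^2\big).$$

Since $\mathcal P_{\Phi^\perp}(H)=\mathcal P_{\Phi^\perp}(X)=L_\perp R_\perp'$, it holds that $\|\mathcal P_{\Phi^\perp}(H)\|_*\le g$.

**Lemma 2.** *Let $\delta:=\min_{G\in\mathbb R^{k\times r}}\|Z-WG\|_F^2$. Under I) and II),*

$$g/2+\lambda\langle Y-\Gamma,Y\rangle\le\eta\delta/2,\tag{6}$$
$$\delta\le4\|U'HV\|_*+6g.\tag{7}$$

*Proof:* Both $Y$ and $\Gamma$ are supported on $\Omega$. Therefore
$$\langle Y,X_0\rangle=\tfrac12\|W\|_F^2+\lambda\|Y\|_F^2,\qquad\|X_0\|_*=\langle\Gamma,X_0\rangle=\langle\Gamma,X\rangle+\lambda\langle\Gamma,Y\rangle.$$
By I), $\langle\Gamma,X\rangle\le\langle UV',X\rangle+g/2$. The left side of (6) is thus at most
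$$\langle Y,X_0\rangle-\|X_0\|_*=-\tfrac12\langle S,ZZ'\rangle.$$
Because $SW=0$, one may replace $Z$ here by $Z-WG$. Lemma 1 gives $S\succeq-\eta I$, and (6) follows.

For (7), set $M:=(A+B)/2$ and $\bar W:=[UM;VM]$, so that $\|W-\bar W\|_F^2\le2g$. By polar decomposition there is $G$ with $\|G\|\le1$ and $MG=(MM')^{1/2}$. The Powers–Størmer inequality [18] states that $\|P^{1/2}-Q^{1/2}\|_F^2\le\|P-Q\|_*$ for PSD $P,Q$. It yields
$$\|Z-\bar WG\|_F^2\le2\|\Sigma-MM'\|_*.$$
Moreover,
$$MM'=\tfrac12(AB'+BA')+\tfrac14(A-B)(A-B)',\qquad AB'=\Sigma+U'HV.$$
Hence $\|\Sigma-MM'\|_*\le\|U'HV\|_*+g/2$. Now use $\delta\le2\|Z-\bar WG\|_F^2+2\|W-\bar W\|_F^2$. ∎

The matrix $H+\lambda Y$ vanishes on $\Omega$. Applying (2) to it, and using $\|Y\|_*\le\sqrt n\|Y\|_F$, gives
$$\|U'HV\|_*\le\beta g+(1+\beta)\lambda\sqrt n\|Y\|_F.$$
By (7), it follows that $\eta\delta/2\le g/4+\lambda\sqrt n\|Y\|_F/4$. Condition I) implies $\|\Gamma\|=1$, so $\|\Gamma\|_F\le\sqrt n$. Inequality (6) now yields

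$$g/4+\lambda\|Y\|_F^2\le\tfrac54\lambda\sqrt n\|Y\|_F.$$

Thus $\|Y\|_F\le\frac54\sqrt n$ and $g\le\frac{25}{16}\lambda n$. Finally, $\|\mathcal P_{\Phi^\perp}(H)\|_F\le g$ and
$$\sqrt c\,\|\mathcal P_\Phi(H)\|_F\le\|\mathcal P_\Omega\mathcal P_\Phi(H)\|_F\le\lambda\|Y\|_F+g.$$
These bounds prove (3).

### B. Comparison with the LN certificate

It remains to show that $D:=Y-\Gamma$ is small. This step needs the LN certificate in particular, as does the study of vanishing regularization in convex problems [19].

Since $W'JW=0$, the PSD matrices $WW'$ and $JWW'J$ have orthogonal ranges. Hence $WW'/2$ is the projection of $\left[\begin{smallmatrix}0&X\\X'&0\end{smallmatrix}\right]$ onto the PSD cone. The same holds for $Z$ and $X_0$. Projections onto convex sets are nonexpansive, so

$$\|WW'-ZZ'\|_F\le2\sqrt2\|H\|_F.\tag{8}$$

Let $\Pi$ project onto the orthogonal complement of the range of $W$. From $Z'Z=2\Sigma$ and (8),
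$$\delta=\|\Pi Z\|_F^2\le\frac{\|\Pi ZZ'\|_F^2}{2\sigma_r}\le\frac{4\|H\|_F^2}{\sigma_r}.$$
Substituting in (6) gives

$$\langle D,Y\rangle\le\|H\|_F^2/(6\lambda\sigma_r).\tag{9}$$

Next, $S[U;V]=-[DV;D'U]$ and $SZZ'=S(ZZ'-WW')$. Using $\|S\|\le2+\eta$ and (8),

$$\|\mathcal P_\Phi(D)\|_F\le\|S[U;V]\|_F\le\frac{\|SZZ'\|_F}{\sqrt2\,\sigma_r}\le\frac{5\|H\|_F}{\sigma_r}.\tag{10}$$

The matrix $D$ is supported on $\Omega$, so (1) gives $\langle D,\Gamma\rangle=\langle\mathcal P_\Phi(D),T_I\rangle$. Also $\|T_I\|_F\le\|\Gamma\|_F/\sqrt c\le\sqrt{n/c}$. Combining these facts with (3), (9) and (10),

$$\|D\|_F^2=\langle D,Y\rangle-\langle D,\Gamma\rangle\le\frac{30\lambda n^2}{c\sigma_r}<\frac14.$$

By I) and Weyl's inequality, the $(r+1)$-st singular value of $Y$ is less than one. On the other hand, (3) gives $\|H\|<\sigma_r$, so $\mathrm{rank}(R)\ge\mathrm{rank}(X)\ge r$. By (4), $Y'YR=R$, so $Y$ has at least $\mathrm{rank}(R)$ singular values equal to one. Therefore $\mathrm{rank}(X)=r$ and $\|Y\|=1$.

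Consider any competitor $\tilde X=\tilde L\tilde R'$. Its ridge term is at least $\lambda\langle Y,\tilde X\rangle$. By convexity, its data term is at least $\frac12\|\mathcal P_\Omega(H)\|_F^2-\lambda\langle Y,\tilde X-X\rangle$. The sum of these two bounds equals the cost at $(L,R)$, which proves Theorem 1. ∎

## V. Sampling Patterns Satisfying the Conditions

### A. Validity of the LN certificate

Let $\mathcal Q:=p^{-1}\mathcal P_\Omega-\mathcal I$, and let $\mathcal E$ be the event $\|\mathcal P_\Phi\mathcal Q\mathcal P_\Phi\|\le1/2$. If $p\ge C\nu\log n$, then $\Pr(\mathcal E)=1-O(n^{-10})$ by [2, Theorem 4.1]. On $\mathcal E$ one has $c\ge p/2$.

**Lemma 3.** *Let $p\ge C\nu\log n$, and fix $O$ with $\|O\|\le1$. The probability that $\mathcal E$ holds and $\|\mathcal P_{\Phi^\perp}(\Gamma_O)\|>1/2$ is $O(n^{-18})$.*

The proof in Appendix A uses trace moments, as do [3] and [5]. The resulting optimal rate for (P1) is due to [5], [6] and is not claimed here. A proof is included because the estimate is needed for the LN solution itself, and for general $O$.

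### B. Restricted isometry for matrices with bounded factors

Let $\mathcal N(\mathcal G,u)$ be the least number of matrices needed to approximate every member of $\mathcal G$ entrywise within $u$. Let $\mathcal A(\tau,\theta)$ consist of the products $LR'$, of any width, with $\|L\|_F^2+\|R\|_F^2\le\tau$ and all squared row norms of $L,R$ at most $\theta$. The next two lemmata are proved in Appendices B and C.

**Lemma 4.** *For all $u>0$,*
$$\log\mathcal N(\mathcal A(\tau,\theta),u)\le C\tau\theta u^{-2}\log^2n.$$
*If $M\in\mathbb R^{n\times r}$ is fixed with squared row norms at most $\theta$, then*
$$\log\mathcal N(\{BM':\|B\|_F^2\le\tau\},u)\le C\tau\theta u^{-2}\log n.$$

**Lemma 5.** *Let $\mathcal G$ be a fixed set of $n\times n$ matrices with entries in $[-b,b]$. Suppose that $K\ge b^2\log n$ and $\log\mathcal N(\mathcal G,u)\le K/u^2$ for $0<u\le b$. With probability $1-O(n^{-12})$, all $G\in\mathcal G$ satisfy*

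$$\big|\|\mathcal P_\Omega(G)\|_F^2-p\|G\|_F^2\big|\le\tfrac p{20}\|G\|_F^2+CK\log n.$$

Neither estimate depends on the rank. This is what avoids the factor $r^2$ produced by spectral-gap bounds as in [10]. Related bounds for the max-norm ball appear in [20].

### C. A constant bound on $\beta$

**Lemma 6.** *If $p\ge C\nu\log^4n$, then $\beta\le1$ with probability $1-O(n^{-10})$.*

*Proof:* Introduce the norm

$$\|H\|_\diamond:=\min_{H=H_1+BV'+UA'}\ \|H_1\|_*+\sqrt\nu\sum_i\|B_i\|+\sqrt\nu\sum_j\|A_j\|.$$

Since $\|U'B\|_*\le\sqrt\nu\sum_i\|B_i\|$, and likewise for $A'V$,

$$\|U'HV\|_*\le\|H\|_\diamond\le\|H\|_*.\tag{11}$$

For a matrix with one nonzero row, $\mathcal P_\Phi(e_ih')=e_ih'VV'+UU'e_ih'(I-VV')$. Hence

$$\|\mathcal P_\Phi(e_ih')\|_\diamond\le2\sqrt\nu\|h\|,\tag{12}$$

and the same bound holds for one nonzero column.

Now let $\mathcal P_\Omega(H)=0$ and $\|H\|_\diamond=1$. Take an optimal decomposition, and factor $H_1=LR'$ with $\|L\|_F^2=\|R\|_F^2=\|H_1\|_*$. Give row $i$ and column $j$ the weights

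$$\omega_i:=\|L_i\|^2+\sqrt\nu\|B_i\|+\tfrac1n,\qquad\bar\omega_j:=\|R_j\|^2+\sqrt\nu\|A_j\|+\tfrac1n.$$

Each family sums to at most two. For each power of two $\theta\in[1/n,2]$, form $H^\theta$ from $H$ by zeroing all rows and columns of weight greater than $\theta$.

The matrix $H^\theta$ belongs to a deterministic class $\mathcal G_\theta$. This class consists of the matrices with entries in $[-3\theta,3\theta]$ that are obtained from

$$\mathcal A(2,\theta)+\{BV':\|B\|_F^2\le\theta/\nu\}+\{UA':\|A\|_F^2\le\theta/\nu\}$$

by zeroing at most $2/\theta$ rows and $2/\theta$ columns. Indeed, the retained rows satisfy $\nu\sum\|B_i\|^2\le\theta\sqrt\nu\sum\|B_i\|\le\theta$, and similarly for $A$.

There are at most $(n+1)^{4/\theta}$ choices of the zeroed sets, and $1/\theta\le9\theta/u^2$ for $u\le3\theta$. By Lemma 4, Lemma 5 therefore applies to $\mathcal G_\theta$ with $K=C\theta\log^2n$. Take a union bound over the $O(\log n)$ values of $\theta$. Since $\mathcal P_\Omega(H^\theta)=0$, it follows, simultaneously for all such $H$, that

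$$\|H^\theta\|_F^2\le C\theta p^{-1}\log^3n.$$

Assign entry $(i,j)$ to its row if $\omega_i\ge\bar\omega_j$, and to its column otherwise. Let $m_\theta$ count the rows and columns with weight in $(\theta/2,\theta]$, so that $\sum_\theta\theta m_\theta\le8$. The entries assigned to these $m_\theta$ lines are all retained in $H^\theta$. By (12) and two uses of the Cauchy–Schwarz inequality,

$$\|\mathcal P_\Phi(H)\|_\diamond\le2\sqrt\nu\sum_\theta\sqrt{m_\theta}\,\|H^\theta\|_F\le C\sqrt{\frac{\nu\log^4n}{p}}.$$

The right side is at most $1/2$ when the constant in the hypothesis is large enough. By homogeneity, every $H$ that vanishes on $\Omega$ obeys
$$2\|\mathcal P_\Phi(H)\|_\diamond\le\|H\|_\diamond\le\|\mathcal P_\Phi(H)\|_\diamond+\|\mathcal P_{\Phi^\perp}(H)\|_*.$$
Applying (11) to $\mathcal P_\Phi(H)$ gives $\|U'HV\|_*\le\|\mathcal P_{\Phi^\perp}(H)\|_*$. ∎

### D. Proof of Theorem 2

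In both cases $np\ge C\log n$, so a Chernoff bound gives $d\le2np$. The event $\mathcal E$ gives $c\ge p/2$, and Lemma 3 gives I). In case ii), Lemma 6 gives II).

In case i), it suffices to show $\beta\le r$. Let $f_1,\dots,f_r$ be the orthonormal discrete cosine basis of $\mathbb R^r$, whose entries have magnitude at most $\sqrt{2/r}$. Let $P$ be the cyclic shift matrix. The $r^2$ matrices
$$O_{st}:=\sqrt{r/2}\,\mathrm{diag}(f_s)P^t,\qquad1\le s,t\le r,$$
are mutually orthogonal, with $\|O_{st}\|\le1$ and $\|O_{st}\|_F^2=r/2$. By a union bound, Lemma 3 applies to all of them at once.

If $\mathcal P_\Omega(H)=0$, then $\langle\Gamma_{O_{st}},H\rangle=0$. Hence $|\langle O_{st},U'HV\rangle|\le\frac12\|\mathcal P_{\Phi^\perp}(H)\|_*$, and

$$\|U'HV\|_*^2\le r\|U'HV\|_F^2=2\sum_{s,t}\langle O_{st},U'HV\rangle^2\le\frac{r^2}2\|\mathcal P_{\Phi^\perp}(H)\|_*^2.$$

Theorem 1 now applies. ∎

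## VI. Factors of Minimal Width

This section proves Theorem 3 by inserting Lemmata 4 and 5 into the framework of [9]. Work on $\mathcal E$, and let $W$ be an SOCP of (P3).

The cost is invariant under right multiplication of $W$ by orthogonal matrices. Choose the representative that minimizes the Frobenius norm of $\Delta:=W-Z$, and put $E:=WW'-ZZ'$. The smallest nonzero eigenvalue of $ZZ'$ is $2\sigma_r$, so [9, Lemma 6] gives

$$\|\Delta\Delta'\|_F^2\le2\|E\|_F^2,\qquad\|E\|_F^2\ge4(\sqrt2-1)\sigma_r\|\Delta\|_F^2.\tag{13}$$

### A. Row norms at stationary points

Put $F:=p^{-1}\mathcal P_\Omega(LR'-X_0)$ and $N:=L'L-R'R$. Let $D_L$ and $D_R$ be diagonal with entries $4\gamma(s-a)_+^3/s$, where $s$ is the corresponding row norm; the entry is zero when $s=0$. Let $\zeta$ be the largest of these entries. Stationarity means

$$FR+\tfrac12LN+D_LL=0,\qquad F'L-\tfrac12RN+D_RR=0.\tag{14}$$

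Suppose $Nv=tv$ with $\|v\|=1$, so that $t=\|Lv\|^2-\|Rv\|^2$. Apply both equations to $v$, pair them with $Lv$ and $Rv$ respectively, and subtract. This gives
$$\tfrac t2(\|Lv\|^2+\|Rv\|^2)=v'R'D_RRv-v'L'D_LLv.$$
If $t>0$, then $\|Rv\|<\|Lv\|$, and so $t\le\zeta$. The case $t<0$ is symmetric. Hence $\|N\|\le\zeta$.

The value $\zeta$ is attained at a longest row of $W$, say $L_i$, of norm $s$. Pair row $i$ of (14) with $L_i$, and use $x(x-y)\ge-y^2/4$ to obtain

$$2\gamma(s-a)_+^4\le\tfrac12\zeta s^2\le\tfrac1{4p}\|\mathcal P_\Omega(e_ie_i'X_0)\|_F^2\le\tfrac38\nu\sigma_1^2.$$

The last step uses $\mathcal E$ and $e_ie_i'X_0\in\Phi$. Thus $s\le a+12a\kappa^{1/4}$. The rows of $Z$ have norm at most $a$, so all rows of $\Delta$ have squared norm at most $\theta:=200\nu\sigma_1\sqrt\kappa$.

### B. Sampling error

Write $Z=[Z_L;Z_R]$ and $\Delta=[\Delta_L;\Delta_R]$. For $\tau=2^j\theta$ with integer $0\le j\le\log_2(4n)$, consider

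$$\mathcal A(\tau,\theta)+\{BZ_R':\|B\|_F^2\le\tau\}+\{Z_LA':\|A\|_F^2\le\tau\}.$$

By Lemma 4, Lemma 5 applies to each of these classes with $b=3\sqrt{\tau\theta}$ and $K=C\tau\theta\log^2n$.

Suppose $\Delta\ne0$. Let $G$ be the upper right block of $\Delta\Delta'$ or of $E$, namely
$$\Delta_L\Delta_R'\qquad\text{or}\qquad\Delta_L\Delta_R'+\Delta_LZ_R'+Z_L\Delta_R'.$$
If $\|\Delta\|_F^2\ge\theta$, then $G$ lies in one of the classes with $\tau\le2\|\Delta\|_F^2$. Otherwise, $\sqrt\theta\,G/\|\Delta\|_F$ lies in the class with $\tau=\theta$. In both cases, the hypothesis on $p$ gives

$$\big|p^{-1}\|\mathcal P_\Omega(G)\|_F^2-\|G\|_F^2\big|\le\tfrac1{20}\|G\|_F^2+\frac{C\theta\log^3n}{p}\|\Delta\|_F^2\le\tfrac1{20}\|G\|_F^2+\tfrac{\sigma_r}{40}\|\Delta\|_F^2.\tag{15}$$

### C. A direction of negative curvature

For a function $f$, put $\mathcal D f:=\nabla^2f(W)[\Delta,\Delta]-4\langle\nabla f(W),\Delta\rangle$. For a symmetric $M$ with upper right block $M_{12}$, define

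$$\mathcal H(M):=\tfrac14\|M\|_F^2+p^{-1}\|\mathcal P_\Omega(M_{12})\|_F^2-\|M_{12}\|_F^2.$$

Since $Z'JZ=0$, the first two terms of (P3) sum to $f_1:=\frac12\mathcal H(E)+\frac14\|Z'JW\|_F^2$. Differentiating, and using $W\Delta'+\Delta W'=E+\Delta\Delta'$, gives
$$\mathcal Df_1=\mathcal H(\Delta\Delta')-3\mathcal H(E)-\tfrac32\|Z'J\Delta\|_F^2.$$
By (13), (15) and $\|M_{12}\|_F^2\le\frac12\|M\|_F^2$,

$$\mathcal Df_1\le\tfrac{11}{40}\|\Delta\Delta'\|_F^2-\tfrac{27}{40}\|E\|_F^2+\tfrac{\sigma_r}{10}\|\Delta\|_F^2\le-\tfrac{\sigma_r}{10}\|\Delta\|_F^2.$$

Let $f_2$ be the row penalty. A row of norm $s>a$ satisfies $\|\Delta_i\|\le s+a$ and $W_i'\Delta_i\ge s(s-a)$. Its contribution to $\mathcal Df_2$ is therefore at most
$$\gamma\big[12(s-a)^2\|\Delta_i\|^2-16(s-a)^4\big].$$
This is nonpositive for $s\ge14a$, and at most $2028\gamma a^2\|\Delta_i\|^2$ otherwise. Since $\gamma a^2=10^{-5}\sigma_r$, one has $\mathcal Df_2\le0.03\,\sigma_r\|\Delta\|_F^2$.

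Thus $\mathcal D(f_1+f_2)<0$, which is impossible at an SOCP. Hence $\Delta=0$, $LR'=X_0$, and the cost is zero. ∎

## VII. Closing Comments

Thin factorizations can be free of spurious local minima at the optimal sample size for matrix completion. For (P2), this follows from the LN certificate together with a bound on $\beta$, neither of which depends on the singular values. For (P3), a rank-free isometry estimate makes the sample size linear in $r$ with no extra width.

Several gaps remain. Theorem 2 gives either the optimal sample size or a width linear in $r$. Obtaining both would follow from $\beta=O(1)$ at $p=C\nu\log n$. For (P2), global optimality is proved only for small $\lambda$, although (3) holds for all $\lambda$. Theorem 3 retains a dependence on $\kappa$, and it improves on the order in [10] only when $\mu r\sqrt\kappa\gg\log^3n$. Noisy observations are not treated.

## Appendix

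### A. Proof of Lemma 3

*Series expansion.* Put $N_\ell:=\mathcal Q(\mathcal P_\Phi\mathcal Q)^{\ell-1}(UOV')$. On $\mathcal E$,
$$pT_O=\sum_{\ell\ge0}(-\mathcal P_\Phi\mathcal Q)^\ell(UOV'),\qquad\Gamma_O=(\mathcal I+\mathcal Q)(pT_O).$$
Hence $\|\mathcal P_{\Phi^\perp}(\Gamma_O)\|\le\sum_{\ell\ge1}\|N_\ell\|$. Since $\|\mathcal Q\|\le1/p\le n$, on $\mathcal E$ one also has $\|N_\ell\|\le n^{3/2}2^{1-\ell}$. The terms with $\ell>\ell_0:=\lceil10\log n\rceil$ therefore sum to at most $1/4$. It suffices to show that $\|N_\ell\|\le5^{-\ell}$ for all $\ell\le\ell_0$.

*Cumulants.* The operator $\mathcal Q$ multiplies entry $(i,j)$ by $\xi_{ij}:=p^{-1}\mathbb 1_{\{(i,j)\in\Omega\}}-1$. For complex $|z|\le1/2$, one has $|\log(1+p(e^z-1))|\le2p$. By Cauchy's estimate, the cumulant of $\xi_{ij}$ of order $h\ge2$ has magnitude at most $h!\,4^hp^{1-h}$. The first cumulant is zero.

*Trace expansion.* Expand $\mathrm{tr}[(N_\ell N_\ell')^q]$, and put $m:=2q\ell$. Each of the $2q$ copies of $N_\ell$ has $\ell$ positions $(i_1,j_1),\dots,(i_\ell,j_\ell)$, each carrying a factor $\xi$. The last position also carries $U_{i_\ell}'OV_{j_\ell}$. Consecutive positions are joined by the kernel of $\mathcal P_\Phi$,

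$$(U_{i_t}'U_{i_{t+1}})\mathbb 1_{\{j_t=j_{t+1}\}}+\mathbb 1_{\{i_t=i_{t+1}\}}(V_{j_t}'V_{j_{t+1}})-(U_{i_t}'U_{i_{t+1}})(V_{j_t}'V_{j_{t+1}}).$$

Fix one of these three terms at each occurrence. There are at most $3^m$ choices. Let $w$ be the number of times the third term is chosen.

Each copy is then a path $i_1,\dots,i_\ell,j_\ell,\dots,j_1$ whose links are equalities or inner products. The trace joins these paths by equalities into one cycle, which has $m+w$ inner-product links.

By the moment-cumulant formula, the expectation is a sum over partitions $\pi$ of the $m$ positions into blocks of size at least two. Positions in a block are forced to coincide, and the block contributes its cumulant. Different blocks are not required to take different values.

Fix $\pi$, and let $v$ be the number of free row and column variables left after all equalities. View each block as an edge joining its row variable to its column variable. Consecutive positions share a variable unless the third term was chosen, and first positions of adjacent copies share a variable. The resulting graph thus has at most $w+1$ components, so

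$$v\le|\pi|+w+1.\tag{16}$$

*Summing over the variables.* The product of the inner products around the cycle equals $\mathrm{tr}\prod_{t=1}^{m+w}(\Lambda_{x_t}O_t)$. Here each $O_t\in\{I,O,O'\}$, each $x_t$ is a free variable, and $\Lambda_x$ is $U_xU_x'$ or $V_xV_x'$. In both cases $\sum_x\Lambda_x=I$ and $0\preceq\Lambda_x\preceq\nu I$.

The sum is bounded by an operator factorization in the spirit of [21]. A variable that occurs once sums to $I$. To a variable that occurs $h\ge2$ times, attach its own tensor factor with orthonormal basis $e_0,\dots,e_n$. Replace its first, intermediate and last occurrences by

$$\sum_x\Lambda_x\otimes e_0e_x',\qquad\sum_x\Lambda_x\otimes e_xe_x',\qquad\sum_x\Lambda_x\otimes e_xe_0'.$$

Their norms are at most $\sqrt\nu$, $\nu$ and $\sqrt\nu$, so this variable contributes at most $\nu^{h-1}$. Compressing the resulting product to $e_0$ in each auxiliary factor reproduces the sum over all variables. By (16) and $r/n\le\nu\le1$, its trace has magnitude at most
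$$r\nu^{m+w-v}\le n\nu^{m-|\pi|}.$$

*Summing over partitions.* For partitions into $s$ blocks,
$$\sum_{|\pi|=s}\ \prod_{\mathcal B\in\pi}|\mathcal B|!=\binom{m-1}{s-1}\frac{m!}{s!}\le2^mm^{m-s}.$$
If $m\nu/p\le1/2$, it follows that

$$\mathbb E\|N_\ell\|^{2q}\le n\,24^m\sum_{s\le m/2}(m\nu/p)^{m-s}\le2n\big(24\sqrt{m\nu/p}\big)^m.$$

Choose $q=\lceil\ell_0/\ell\rceil$, so that $2\ell_0\le m\le4\ell_0$. For $C$ large, Markov's inequality gives
$$\Pr(\|N_\ell\|>5^{-\ell})\le2n\big(120\sqrt{m\nu/p}\big)^m\le2ne^{-m}\le2n^{-19}.$$
A union bound over $\ell\le\ell_0$ finishes the proof. ∎

### B. Proof of Lemma 4

The covers are built from mistake bounds, following [22]. The first uses the matrix exponentiated update of [23], which was applied to matrix prediction in [24].

For the first claim, assume $u\le\theta$, since otherwise the zero matrix is a cover. Put $P:=WW'$, so that $\mathrm{tr}\,P\le\tau$. The unit vectors $f_\pm=(e_i\pm e_{n+j})/\sqrt2$ satisfy
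$$0\le f_\pm'Pf_\pm\le2\theta,\qquad(LR')_{ij}=\tfrac12(f_+'Pf_+-f_-'Pf_-).$$
It suffices to approximate all these quadratic forms within $u$.

Start from $Q=\tau I/(2n)$, and set $t:=u/(6\theta)$. Whenever some such $f$ and some sign $s$ satisfy $sf'(P-Q)f>u$, replace $Q$ by $\exp(\log Q+stff')$. The potential
$$\mathrm{tr}(P\log P-P\log Q-P+Q)$$
is nonnegative by Klein's inequality. Initially it is at most $\tau(1+\log2n)$.

Put $x:=f'Pf$. At an update, $0\le x-su\le3\theta$. By the Golden–Thompson inequality, the potential changes by at most

$$-stx+(e^{st}-1)f'Qf\le-stx+(st+t^2)(x-su)\le-tu+3\theta t^2=-\frac{u^2}{12\theta}.$$

The procedure therefore stops after at most $12\tau\theta(1+\log2n)/u^2$ updates. Its output is determined by the sequence of pairs $(f,s)$, each of which has $4n^2$ possible values. This proves the first claim.

For the second claim, start from $\hat B=0$. Whenever $s(B_i-\hat B_i)'M_j>u$, add $(su/\theta)M_j$ to $\hat B_i$. Each update lowers $\|B-\hat B\|_F^2$ by at least $u^2/\theta$. There are thus at most $\tau\theta/u^2$ updates, each with $2n^2$ possibilities. ∎

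### C. Proof of Lemma 5

The argument is a level-set decomposition of the kind used in [25]. Put $u_s:=1.002^{-s}b$, and choose $s_0=O(\log n)$ with $u_{s_0}\le b/n$. For $1\le s\le s_0$, fix a minimal cover of $\mathcal G$ at accuracy $u_s/1000$.

Given $G$, let $\mathcal S_s$ be the set of entries where its approximant at level $s$ exceeds $u_s$ in magnitude. Then
$$\{|G_{ij}|>u_{s-1}\}\subseteq\mathcal S_s\subseteq\{|G_{ij}|>u_{s+1}\}.$$
Define $\phi_{ij}:=\sum_{s=1}^{s_0}(u_s^2-u_{s+1}^2)\mathbb 1_{\{(i,j)\in\mathcal S_s\}}$. Telescoping gives

$$0.99\,G_{ij}^2-b^2/n^2\le\phi_{ij}\le1.01\,G_{ij}^2.\tag{17}$$

There are at most $\exp(10^6K/u_s^2)$ possible sets $\mathcal S_s$, and $K/u_s^2\ge\log n$. By Bernstein's inequality and a union bound, with probability $1-O(n^{-12})$ all of them, at all levels, satisfy
$$\big||\mathcal S_s\cap\Omega|-p|\mathcal S_s|\big|\le0.01\,p|\mathcal S_s|+CK/u_s^2.$$
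Multiply by $u_s^2-u_{s+1}^2$ and sum over $s$ to obtain
$$\Big|\sum_{(i,j)\in\Omega}\phi_{ij}-p\sum_{i,j}\phi_{ij}\Big|\le0.01\,p\sum_{i,j}\phi_{ij}+CK\log n.$$
The claim follows from (17) and $b^2\le K$. ∎
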